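# Short proofs of the Euclidean theorems for information distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutter proved that the algorithmic information distance is not Euclidean, although every finite Euclidean point set scale-embeds into it. Hou extended the first statement to every positive power of the distance. We give short, self-contained proofs of both statements. The first proof compares a random binary matrix with a random matrix of rank at most one, and it also excludes embeddings of bounded distortion. The second copies bits from one incompressible sequence. We also give a proof by hand of Hutter's computer-assisted result that a certain six-point metric does not scale-embed.

## 1. Statements and previous work

Let $K(x\mid y)$ be conditional prefix complexity. Logarithms have base 2. Fix a constant $c\ge0$, put $d(x,x)=0$, and for binary strings $x\ne y$ put
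$$d(x,y)=\max\{K(x\mid y),K(y\mid x)\}+c .$$
This is the information distance of Bennett et al. [1], in the form used by Hutter [2]. As in [2], the maximum may be replaced by the average. All our proofs cover both versions.

A *scale-embedding* of a metric space $(V,\rho)$ assigns a string $x_v^s$ to every $v\in V$ and every integer $s\ge1$, so that
$$d(x_v^s,x_w^s)=s\,\rho(v,w)+O(\log(s+1))$$
uniformly in $v,w,s$. It is a *sequence-embedding* if, for each $v$, the strings $x_v^s$ are prefixes of one infinite sequence, with nondecreasing and polynomially bounded lengths.

The main result of [2] has two halves:

- $d^\alpha$ does not embed isometrically in Hilbert space for $\alpha>0.3$ [2, Theorem 33].
- Every finite Euclidean point set sequence-embeds [2, Theorem 34].

They are contained in the following two theorems.

**Theorem A.** Let $\alpha>0$. There are no constants $a,b>0$ and no map $F$ from $\{0,1\}^*$ to a Hilbert space such that
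$$a\,d(x,y)^\alpha\le\|F(x)-F(y)\|\le b\,d(x,y)^\alpha\qquad\text{for all }x,y. \tag{1}$$

**Theorem B.** Every bounded subset of $(\mathbb R^m,\|\cdot\|_1)$, and every finite subset of a Hilbert space, has a sequence-embedding with prefix lengths linear in $s$.

We also reprove the negative result for finite metrics [2, Proposition 31].

**Theorem C.** The path metric of $K_{3,3}$ minus an edge has no scale-embedding, even if the error $O(\log(s+1))$ is relaxed to $o(s)$.

### Previous proofs, and what is new

**Theorem A.** For $\alpha>1/2$, Hutter has a short proof of the isometric case using stars in a Hamming cube. To reach $\alpha>0.3$, he realizes $K_{3,3}$ by random variables, derandomizes, and applies the negative-type inequality.

The best previous result I know is due to Hou [3], who excludes isometric embeddings for every $\alpha>0$. Hou's proof has four steps:

1. Encode the vertices of $K_{N,N}$ using matrices over a finite field whose size depends on $\alpha$.
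2. Prove a recovery lemma for these encodings.
3. Estimate their conditional complexities using an incompressible source.
4. Pass to the limit in the negative-type inequality.

Our proof embeds no auxiliary metric and needs no incompressible source or recovery lemma. It consists of Parseval's identity and a count of short programs, with the same construction for every $\alpha$.

The conclusion is also stronger, since $b/a$ is arbitrary. Complete bipartite graphs cannot give this, because their nonzero distances are 1 and 2. For $\alpha>1/2$ the strengthening also follows from Hutter's cubes and Enflo's theorem [4]. For $\alpha\le1/2$ it appears to be new.

**Theorem B.** The statement is Hutter's [2, Corollary 24 and Theorem 34]. His proof uses a discrepancy theorem for irrational rotations, a theory of random scale-embeddings, a derandomization theorem and a product theorem. We replace these four ingredients by one direct construction.

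**Theorem C.** Hutter converts strings into random variables by a strengthened typization theorem. A computer then checks $2^{15}$ linear programs for the maximum, and one more for the average. Our proof uses only the chain rule.

No result of [2] or [3] is used below. Theorems A and B need only two facts about $K$.

- **Counting.** For every $y$ and real $k$, at most $2^k$ strings $x$ have $K(x\mid y)\le k$. This follows from Kraft's inequality.
- **Coding.** If a fixed algorithm recovers $x$ from $y$ and a self-delimiting description of length $k$, then $K(x\mid y)\le k+O(1)$.

In particular $K(x\mid x)=O(1)$. So $d(x,y)$ always lies between $K(x\mid y)$ and $K(y\mid x)$, up to $O(1)$.

## 2. Proof of Theorem A

Suppose $F$ satisfies (1), and let $n$ be large. View strings of length $n^2$ as $n\times n$ matrices with entries modulo 2. Choose matrices $X,Y$ and vectors $u,v\in\{0,1\}^n$ independently and uniformly.

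**$X$ is always close to $X+uv^T$.** Either matrix determines $n$, and together with the $2n$ bits of $u,v$ it determines the other matrix. Hence
$$d(X,X+uv^T)\le 2n+O(1). \tag{2}$$

**$X$ is often far from $Y$.** By counting, each of the events $K(Y\mid X)\le n^2-2$ and $K(X\mid Y)\le n^2-2$ has probability at most $1/4$. Hence
$$d(X,Y)\ge n^2-O(1)\quad\text{with probability at least }1/2. \tag{3}$$

**In Hilbert space the two pairs are comparable.** We claim that
$$\mathbb E\|F(X)-F(Y)\|^2\le 2\,\mathbb E\|F(X)-F(X+uv^T)\|^2. \tag{4}$$
Write $\xi\cdot x=\sum_{i,j}\xi_{ij}x_{ij}\bmod 2$, and expand $F$ in the orthonormal Walsh basis:
$$F(x)=\sum_\xi(-1)^{\xi\cdot x}\,\widehat F(\xi).$$
For any random matrix $A$ independent of $X$, Parseval's identity gives
$$\mathbb E\|F(X)-F(X+A)\|^2=4\sum_{\xi\ne0}\Pr[\xi\cdot A=1]\;\|\widehat F(\xi)\|^2 .$$
Fix $\xi\ne0$. For the uniform matrix $A=X+Y$, the probability equals $1/2$. For $A=uv^T$ it is at least $1/4$. Indeed, $\xi$ has a nonzero row, so $\xi v\ne0$ with probability at least $1/2$, and in that case $\xi\cdot A=u^T\xi v$ is a fair bit. Comparing term by term proves (4).

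Combining (1)–(4) gives
$$\tfrac12\,a^2\,\bigl(n^2-O(1)\bigr)^{2\alpha}\le 2\,b^2\,\bigl(2n+O(1)\bigr)^{2\alpha},$$
which is false for large $n$. ∎

*Credit.* Playing an inequality like (4) against the size of balls is the standard method for proving that expanders embed badly [5]. The probability bound $1/4$ is the two-sided form of Freivalds' matrix test [6].

## 3. Proof of Theorem B

### Bounded subsets of $(\mathbb R^m,\|\cdot\|_1)$

It suffices to embed $[0,1]^m$. Any bounded set can be translated into $[0,R]^m$ for a positive integer $R$, and we can then use the point $v/R$ at scale $Rs$.

Fix an infinite binary sequence $\omega$ with
$$K(\omega_1\dots\omega_n)>n-2\log(n+1)\qquad\text{for all }n\ge1. \tag{5}$$
One exists because, by counting, fair coin tosses violate (5) with probability at most $\sum_{n\ge1}(n+1)^{-2}<1$. Deal the bits of $\omega$ cyclically onto $2m$ tapes $P_1,Q_1,\dots,P_m,Q_m$.

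**Construction.** The sequence assigned to $v\in[0,1]^m$ is written in rounds $t=1,2,\dots$ as follows.

> In round $t$, for $i=1,\dots,m$: copy the next unread bit of $P_i$ if $\lfloor tv_i\rfloor>\lfloor(t-1)v_i\rfloor$, and the next unread bit of $Q_i$ otherwise.

Fix $s$. Let $x_v$ be the $ms$ bits written in the first $s$ rounds, and let $L_v$ be the ordered list of the positions in $\omega$ from which they came. These positions are distinct and at most $2ms$.

The string $x_v$ uses the first $\lfloor sv_i\rfloor$ bits of $P_i$ and the first $s-\lfloor sv_i\rfloor$ bits of $Q_i$. So for two points $v,w$, the set $D$ of positions in $L_v$ but not in $L_w$ has size
$$|D|=\sum_{i=1}^m\bigl|\lfloor sv_i\rfloor-\lfloor sw_i\rfloor\bigr|=s\|v-w\|_1+O(1). \tag{6}$$
Here and below, constants may depend on $m$ but not on $v,w,s$.

**The lists have short descriptions.** Put $r_i=\max_{1\le t\le s}\lfloor tv_i\rfloor/t$. For every $t\le s$ we have $\lfloor tv_i\rfloor\le tr_i\le tv_i$, and so $\lfloor tr_i\rfloor=\lfloor tv_i\rfloor$. Thus $L_v$ is computable from $s$ and $m$ fractions with numerators and denominators at most $s$, even if $v$ is not computable. A self-delimiting header of $O(\log(s+1))$ bits therefore specifies $s$, $L_v$, $L_w$ and $D$.

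**Upper bound.** Given $x_w$, we recover $x_v$ from the header and the bits of $\omega$ in $D$. Hence
$$K(x_v\mid x_w)\le|D|+O(\log(s+1)).$$

**Lower bound.** Describe $\omega_1\dots\omega_{2ms}$ by the header, then its $2ms-|D|$ bits outside $D$, then a shortest program for $x_v$ given $x_w$. The bits outside $D$ supply $x_w$. The program then supplies $x_v$, which contains the missing bits. This description is self-delimiting, so (5) gives
$$2ms\le 2ms-|D|+K(x_v\mid x_w)+O(\log(s+1)).$$

By (6), the two bounds say that $K(x_v\mid x_w)=s\|v-w\|_1+O(\log(s+1))$. The same holds with $v$ and $w$ exchanged, and hence for $d(x_v,x_w)$.

### Finite Euclidean sets

It remains to embed a finite set $V\subset(\mathbb R^k,\|\cdot\|_2)$ isometrically in some $(\mathbb R^m,\|\cdot\|_1)$. This is classical (see [7]), and we include the proof.

Let $g$ be a rotation-invariant Gaussian vector, scaled so that $\mathbb E|\langle g,z\rangle|=\|z\|_2$ for all $z$. The signs of the numbers $\langle g,v-w\rangle$, for $v,w\in V$, partition the probability space into finitely many events $E_1,\dots,E_m$. Put $g_j=\mathbb E[g\,\mathbf 1_{E_j}]$. Since the signs are constant on each $E_j$,
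$$\sum_{j=1}^m|\langle g_j,v-w\rangle|=\mathbb E|\langle g,v-w\rangle|=\|v-w\|_2\qquad(v,w\in V).$$
So $v\mapsto(\langle g_j,v\rangle)_{j\le m}$ is the required isometry. ∎

*Credit.* The idea of two random sources per coordinate is Hutter's [2, Theorem 14]. Our reading schedule is a mechanical word [8, Chapter 2], and describing its prefixes by fractions is classical. The lower bound is the usual incompressibility argument, which [3] also uses.

## 4. Proof of Theorem C

Here we need one more textbook fact, the chain rule [9, Section 4.7]:
$$K(x,y\mid z)=K(x\mid z)+K(y\mid x,z)+O\bigl(\log(K(x\mid z)+2)\bigr).$$

Draw the graph in four layers
$$\{p\},\qquad\{a,a'\},\qquad\{b,b'\},\qquad\{q\},$$
with all edges between consecutive layers. Let $\rho$ be its path metric. Its automorphisms include the swap of $a,a'$, the swap of $b,b'$, and the reflection $p\leftrightarrow q$, $a\leftrightarrow b$, $a'\leftrightarrow b'$.

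Suppose an embedding exists, and name the strings at scale $s$ after their vertices. Write $\approx$ and $\lesssim$ for relations that hold up to an additive $o(s)$. Every complexity below is $O(s)$, so the chain rule holds with $\approx$.

Concatenating programs gives the triangle inequality
$$K(x_k\mid x_0)\lesssim\sum_{i=1}^k K(x_i\mid x_{i-1}).$$
Call the path $x_0\to\dots\to x_k$ *tight* if this holds with $\approx$. Then
$$x\to y\to z\ \text{ tight}\quad\Longrightarrow\quad K(y\mid x,z)\approx0, \tag{7}$$
because $K(z\mid x)+K(y\mid x,z)\approx K(y,z\mid x)\lesssim K(y\mid x)+K(z\mid y)$. Hou uses the same observation to count strings between two given strings [3, Section 5].

**Claim.** If the four paths
$$p\to a\to b\to q,\qquad p\to a'\to b,\qquad a\to b'\to q,\qquad b\to a'\to b'$$
are tight, then $K(a'\mid a)\lesssim K(b\mid a)$.

*Proof.* By (7), the second path gives $K(a'\mid p,b)\approx0$. Starting from $p$ and computing $a,b,a',q$ in that order, we obtain
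$$K(q\mid p)\lesssim K(a\mid p)+K(b\mid a)+K(q\mid a,b,a').$$
Since the first path is tight, this means
$$K(q\mid b)\lesssim K(q\mid a,b,a'). \tag{8}$$
The last two paths give $K(b'\mid a,q)\approx0$ and $K(a'\mid b,b')\approx0$, so $K(a'\mid a,b,q)\approx0$. By the chain rule,
$$K(a'\mid a,b)+K(q\mid a,b,a')\approx K(a',q\mid a,b)\lesssim K(q\mid b). \tag{9}$$
Together, (8) and (9) give $K(a'\mid a,b)\approx0$. Hence $K(a'\mid a)\lesssim K(b\mid a)$. □

**The maximum.** Here $K(y\mid x)\lesssim s\rho(x,y)$ for all vertices $x,y$. After relabelling by an automorphism at each scale, we may assume
$$K(q\mid p)\approx3s,\qquad K(a'\mid a)\approx2s,\qquad K(b'\mid b)\approx2s.$$
The triangle inequality now forces $K(y\mid x)\approx s\rho(x,y)$ whenever $x$ precedes $y$ on a shortest path from $p$ to $q$, or from $b$ to $b'$. So all four paths are tight, and the claim gives $2s\lesssim s$, a contradiction.

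**The average.** Add the triangle inequalities for a shortest path and for its reverse. The sum holds with $\approx$, so both paths are tight. The claim therefore applies after any automorphism, giving
$$K(a'\mid a)\lesssim K(b\mid a),\qquad K(a\mid a')\lesssim K(b'\mid a'),$$
$$K(b'\mid b)\lesssim K(a\mid b),\qquad K(b\mid b')\lesssim K(a'\mid b').$$
Adding these gives $8s\lesssim4s$, a contradiction. ∎

## 5. Companion statements

Three related results of [2] now take a few lines each.

**No embedding in $\ell_p$ for $1\le p\le2$** [2, Theorem 38]. Schoenberg [10] proved that $\ell_p$ with the distance $\|x-y\|_p^{p/2}$ embeds isometrically in Hilbert space. Theorem A with $\alpha=p/2$ therefore excludes even bi-Lipschitz embeddings of $d$ into $\ell_p$. Hutter excluded isometric ones.

**Exactly Euclidean subsets of every finite size** [2, Proposition 35]. Apply Theorem B to $k$ orthonormal vectors, obtaining strings $x_1,\dots,x_k$ at scale $s$. The matrix with entries $1-d(x_i,x_j)^2/(2s^2)$ tends to the identity. For large $s$ it is therefore the Gram matrix of linearly independent unit vectors $z_i$, and $\|sz_i-sz_j\|=d(x_i,x_j)$ exactly.

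**Infinite-dimensional spaces** [2, Proposition 30]. A space containing infinitely many points with mutual distances in $[1,2]$, such as the coordinate vectors of $\ell_p$, has no scale-embedding. At a large fixed scale their images would be infinitely many distinct strings in one $d$-ball, contrary to counting. This argument is Hutter's, repeated for completeness.
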